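\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ml}{\langle}
\newcommand{\mg}{\rangle}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\proof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Summation formulas for the classical $\beta$ ensembles beyond $\beta=1,2,4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{quote}
For a classical weight, the kernels of the orthogonal ($\beta=1$) and symplectic
($\beta=4$) ensembles are known to equal a Christoffel--Darboux kernel plus a term
of rank one. We show that this is the case $r=2$ of a summation formula valid at
$\beta=2r$ and at $\beta=2/r$ for every integer $r\ge2$. The kernel is defined by an
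averaged ratio of characteristic polynomials, and its diagonal is the eigenvalue
density. The correction has $r-1$ terms, specified by an explicit tridiagonal first
order system. At $\beta=6$ and $\beta=2/3$ it is evaluated by a single integral of
classical special functions. A second argument reduces the kernel to such integrals
at $\beta=3$ and $\beta=4/3$. The results are exact at finite matrix size, and the
Hermite, Laguerre and Jacobi weights are handled together.
\end{quote}
}

\section{Introduction}

Take a symmetric tridiagonal $N\times N$ matrix with independent entries, standard
normal on the diagonal and distributed as $\chi_{k\beta}/\sqrt2$, $k=N-1,\dots,1$,
next to it. Its eigenvalue probability density function (p.d.f.) is proportional to
\begin{equation}\label{pdf}
\prod_{j=1}^N w(t_j)\prod_{1\le j<k\le N}|t_k-t_j|^\beta
\end{equation}
with $w(x)=e^{-x^2/2}$ \cite{DE}. Here $\beta>0$ is arbitrary, and similar models
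exist for the Laguerre and Jacobi weights \cite{Fo}.

At $\beta=2$ the correlations of (\ref{pdf}) are determinants of the
Christoffel--Darboux kernel $K_n$. At $\beta=1$ and $4$ they are Pfaffians built from
a sum $S_\beta(x,y)$ of skew orthogonal polynomials. Adler, Forrester, Nagao and van
Moerbeke \cite{AFNV} evaluated this sum for all classical weights. It equals the
kernel $K_n$ of a companion weight, plus a product of a classical polynomial and the
integral of another. Widom \cite{Wi} obtained a finite rank correction whenever $w'/w$
is rational, again for $\beta=1$ and $4$.

Less is known at other values of $\beta$. For even $\beta$ the density is a
$\beta$-dimensional integral \cite{BF,Fo}. Rahman and Forrester \cite{RF} characterised
it by a differential equation of order $\beta+1$, and wrote out the seventh order
equation for the Gaussian weight at $\beta=6$ and $2/3$. The work closest to ours is
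that of Qiu, Qu, Yuan, Valk\'o and Venancio \cite{Q+}, which builds on \cite{QV}. They
express the pair correlation of the bulk limit at $\beta=6$ by an integral of Bessel
functions, and reduce that at $\beta=2r$ to an equation of order $r-1$. To our
knowledge no finite $N$ formula of the kind in \cite{AFNV} has been given outside
$\beta=1,2,4$.

To obtain one we need a definition of the kernel that does not use skew orthogonal
polynomials. Let $\beta=2p/q$ with $p,q$ coprime, let $D(x)=\prod_j(x-t_j)$, and write
$\ml\cdot\mg$ for the average over (\ref{pdf}). With
$\Disc h(y)=(h(y-i0)-h(y+i0))/2\pi i$, put
\begin{equation}\label{FS}
F(x,y)=\Big\ml \frac{D(x)^p}{D(y)^p}\Big\mg ,\qquad
S(x,y)=\frac{\Disc_y F(x,y)}{p\,(x-y)} .
\end{equation}
Ratios of this kind encode the kernels at $\beta=1,2,4$ \cite{BS}. For any $p,q$ we
have $F(y,y)=1$ and $\partial_xF|_{x=y}=p\int\rho(t)(y-t)^{-1}dt$, where $\rho$ is the
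density. Hence
\[
\rho(y)=S(y,y).
\]
Our main result is that, for every integer $r\ge2$,
\begin{align}
r\,S(x,y)&=w_2(y)\Big(K_{rN}(x,y)+\sum_{j=0}^{r-2}\chi_j(x)P_{rN+j}(y)\Big),
&\beta&=2r,\label{mainA}\\
S(x,y)&=w_2(y)K_N(x,y)-\sum_{j=0}^{r-2}P_{N-1-j}(x)\Disc\chi_j(y),
&\beta&=2/r.\label{mainB}
\end{align}
Here $P_k$ are the monic orthogonal polynomials of a classical companion weight $w_2$.
The $\chi_j$ solve a tridiagonal first order system of size $r-1$, whose inhomogeneous
term is a single classical function. The formulas of \cite{AFNV} are the case $r=2$.

Section 2 collects the background. In Section 3 we prove (\ref{mainA}) and
(\ref{mainB}). In Section 4 we solve the system for $r=2$ and $r=3$, and then treat
$\beta=3$ and $4/3$, which lie in neither family. Two eliminations needed there are
carried out in the Appendix.

\section{Revision}

\subsection{Classical weights and polynomials}

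The classical weights, with $c>0$ and $a,a'>-1$, are as follows.
\[
\begin{array}{lcccc}
 & w(x) & I & f(x) & \mathcal R\\ \hline
\text{Hermite} & e^{-cx^2} & \mathbb R & 1 & i(0,\infty)\\
\text{Laguerre} & x^ae^{-cx} & (0,\infty) & x & (-\infty,0)\\
\text{Jacobi} & (1-x)^a(1+x)^{a'} & (-1,1) & 1-x^2 & (1,\infty)
\end{array}
\]
Here $I$ is the support, and $\mathcal R$ is a ray along which we will go to infinity.
We have $(fw)'=-gw$ with $g$ linear. We write $f_2$ for the coefficient of $x^2$ in
$f$, and $g_1,G_1,\tau_1,\dots$ for the slopes of linear polynomials $g,G,\tau,\dots$.
Thus $g_1>0$ and $f_2\in\{0,-1\}$.

The averages considered respect complex conjugation. It therefore suffices to work in
the upper half plane, to which $w$ and the powers of $f$ are continued. The boundary
values in (\ref{FS}) exist inside $I$ in all cases treated, because the functions
concerned satisfy linear differential equations that are regular there.

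Put $\kappa=\beta/2=p/q$. The companion weight is
\[
w_2=w^qf^{q-p},\qquad (fw_2)'=-Gw_2 .
\]
We assume that the exponents of $w_2$ exceed $-1$, as is done in \cite{AFNV}. This is
automatic for $\beta\le2$. Let $P_k$ be the monic orthogonal polynomials of $w_2$, with
squared norms $h_k$, and set
\[
K_n(x,y)=\sum_{k=0}^{n-1}\frac{P_k(x)P_k(y)}{h_k},\qquad
C_k(y)=\int_I\frac{P_k(t)w_2(t)}{y-t}\,dt\sim h_ky^{-k-1}.
\]
Then $xP_k=P_{k+1}+b_kP_k+u_kP_{k-1}$ with $u_k=h_k/h_{k-1}$, and $C_k$ obeys the same
recurrence for $k\ge1$. Both $P_k$ and $C_k/w_2$ solve
\begin{equation}\label{class}
fv''-Gv'+k\big(G_1-(k-1)f_2\big)v=0
\end{equation}
\cite{NU}. For $n$ eigenvalues with $\beta=2$ and weight $w_2$, the average $F$ equals
\cite{FS,BDS}
\begin{equation}\label{F2}
F_n^{(2)}(x,y)=\frac{P_n(x)C_{n-1}(y)-P_{n-1}(x)C_n(y)}{h_{n-1}} .
\end{equation}
By the Christoffel--Darboux formula, $\Disc_yF_n^{(2)}=(x-y)w_2(y)K_n(x,y)$.

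The next lemma turns asymptotic identities into exact ones. Let $\mathcal C$ be the
class of finite sums $\sum_{k\ge1}\int_I(y-t)^{-k}d\mu_k(t)$, where the $\mu_k$ are
complex measures with exponentially decaying tails.

\begin{lemma}\label{van}
For any polynomial $Q(t_1,\dots,t_N)$, the function $\ml Q\,D(y)^{-p}\mg$ lies in
$\mathcal C$. A function in $\mathcal C$ whose asymptotic expansion in $1/y$ vanishes
is zero.
\end{lemma}

\proof By Feynman's formula, $D(y)^{-p}$ is the mean of $(y-\sum_j\theta_jt_j)^{-pN}$
over the Dirichlet distribution of $(\theta_j)$ with all parameters equal to $p$. This
gives the first claim. A function in $\mathcal C$ is the Cauchy transform of a
distribution whose Fourier transform is analytic in a strip. The coefficients of the
expansion are the moments of that distribution, so if they vanish it is zero. \qed

\subsection{A differential equation for averages}

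The following is the second order null vector equation of conformal field theory
\cite{BPZ}. Equations of this type for (\ref{pdf}) appear in \cite{Ka,DL}. We include
the derivation to fix the constants.

\begin{prop}\label{bpz}
Let $\Phi(x,y)=\ml D(x)^\lambda D(y)^\mu\mg$ with $\mu=-\kappa$ or $\mu=1$. Then
$\mathcal H\Phi=0$, where
\begin{equation}\label{H}
\mathcal H=f(y)\partial_y^2+\tau(y)\partial_y-\nu\big(\tau_1+(\nu-1-\ell)f_2\big)
-\frac{\hbar f(x)\partial_x+\ell f(y)\partial_y}{y-x}
\end{equation}
and
\[
(\tau,\nu,\hbar,\ell)=
\begin{cases}
(g+(1+\kappa)f',\,-\kappa N,\,\kappa,\,\lambda), & \mu=-\kappa,\\
(-g/\kappa,\,N,\,1/\kappa,\,-\lambda/\kappa), & \mu=1.
\end{cases}
\]
\end{prop}

\proof Put $O=D(x)^\lambda D(y)^\mu$ and $R=D'/D$. Multiply (\ref{pdf}) by
$Of(t_j)/(y-t_j)$, differentiate in $t_j$, integrate and sum over $j$. There are no
boundary terms, since $fw$ vanishes at the ends of $I$. Using
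$f(t)/(y-t)=f(y)/(y-t)-f'(y)+f_2(y-t)$ we obtain
\begin{multline*}
\Big\ml O\Big\{\kappa fR^2+(\kappa-1+\mu)fR'-(g+(1-\mu)f')R
-\lambda\frac{f(x)R(x)-f(y)R(y)}{y-x}\\
+N\big(g_1+f_2(1-\mu-\lambda-\kappa(N-1))\big)\Big\}\Big\mg=0,
\end{multline*}
where omitted arguments are $y$. Now $O_x=\lambda R(x)O$, $O_y=\mu RO$ and
$O_{yy}=(\mu^2R^2+\mu R')O$. The first two terms combine to $\kappa\mu^{-2}fO_{yy}$
when $\kappa/\mu=\kappa-1+\mu$, that is, when $\mu=-\kappa$ or $1$. Multiplying by
$\mu^2/\kappa$ gives (\ref{H}). \qed

\subsection{Jack polynomials}

Let $J_{\mathbf k}(t_1,\dots,t_N)$ be the Jack polynomial of parameter $1/\kappa$
indexed by the partition $\mathbf k$. It is a combination of products of power sums,
with coefficients independent of $N$. The following two facts are used only for
$\beta=3$ and $4/3$.

\begin{itemize}
\item[(J1)] The Jack expansion of $\prod_j(1-xt_j)^p$ contains only partitions with
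largest part at most $p$. That of $\prod_j(1-xt_j)^{-q\kappa}$ contains only partitions
with at most $q$ parts. These are consequences of the Cauchy identities
\cite[Ch.~VI]{Ma}.
\item[(J2)] For each classical $w$ there are polynomials
$\Pi_{\mathbf k}=J_{\mathbf k}+\sum_{\mathbf l\subsetneq\mathbf k}c_{\mathbf{kl}}J_{\mathbf l}$
that are pairwise orthogonal with respect to (\ref{pdf}) \cite{La,BF}.
\end{itemize}

\section{Summation formulas}

Fix an integer $r\ge2$. The two families are covered by one calculation, with the
following data.
\[
\begin{array}{c|cccccc}
\beta & n & \tau & \nu & v_j & (A_j,B_j,E_j) & \chi_{-1}\\ \hline
2r & rN & G+2f' & -n & C_{n+j} & (u_{n+j},\,b_{n+j},\,1) & P_{n-1}/h_{n-1}\\
2/r & N & -G & n & P_{n-1-j} & (1,\,b_{n-1-j},\,u_{n-1-j}) & C_n/h_n
\end{array}
\]
Define
\begin{gather*}
\delta_j=\tau_1+(2\nu-2-j)f_2,\qquad \eta_j=(r-2)(\nu-1)f_2-j\delta_{j+1},\\
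\alpha_j(x)=\tau(x)-rf'(x)+\eta_j(B_j-x)+\tfrac{r-2}{2}\,\tau(B_j).
\end{gather*}
Consider the system
\begin{equation}\label{sys}
rf\chi_j'=(r-1-j)\delta_jE_{j-1}\,\chi_{j-1}+\alpha_j\chi_j
-(j+1)\delta_{j+r}A_{j+1}\,\chi_{j+1}
\end{equation}
for $j=0,\dots,r-2$, with $\chi_{-1}$ given by the table and $\chi_{r-1}=0$. If
$\beta=2/r$ and $N<r-1$, then the system and all sums stop at $j=N-1$, with $\chi_N=0$.

\begin{prop}\label{main}
{\rm (a)} For $\beta=2r$ the system (\ref{sys}) has exactly one polynomial solution.
It has $\deg\chi_j=n-2-j$, and
\begin{equation}\label{FA}
F(x,y)=F_n^{(2)}(x,y)+(x-y)\sum_{j=0}^{r-2}\chi_j(x)C_{n+j}(y).
\end{equation}
{\rm (b)} For $\beta=2/r$ the system has exactly one solution that is $O(x^{-n-1})$
along $\mathcal R$, and
\begin{equation}\label{FB}
F(x,y)=F_n^{(2)}(x,y)-(x-y)\sum_{j=0}^{r-2}P_{n-1-j}(x)\chi_j(y).
\end{equation}
\end{prop}

Applying $\Disc_y$ gives (\ref{mainA}) and (\ref{mainB}). The degrees in (a) are
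distinct, so the correction in (\ref{mainA}) has rank exactly $r-1$. The rest of this
section is the proof.

\subsection*{The step common to both families}

For $\beta=2r$ let $\Phi(x,y)=F(x,y)$, and for $\beta=2/r$ let $\Phi(x,y)=F(y,x)$.
Define $\Phi^{(2)}$ from $F_n^{(2)}$ in the same way. We have $G=g+(r-1)f'$ in the
first case and $G=rg$ in the second. Hence Proposition \ref{bpz} applies to $\Phi$ and
to $\Phi^{(2)}$ with the \emph{same} $\tau$ and $\nu$, namely those of the table. The
only difference is that $\hbar=\ell=r$ for $\Phi$, while $\hbar=\ell=1$ for
$\Phi^{(2)}$.

Put $s_j=\nu-1-j$ and $\Lambda_j=s_j(\tau_1+(s_j-1)f_2)$, and define
\[
\mathcal L=f(y)\partial_y^2+\tau(y)\partial_y,\qquad
\mathcal E=\frac{f(x)\partial_x+f(y)\partial_y}{y-x}-\nu f_2,\qquad
\mathcal H_r=\mathcal L-\Lambda_{-1}-r\mathcal E .
\]
The two equations are then $\mathcal H_r\Phi=0$ and $\mathcal H_1\Phi^{(2)}=0$. By
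(\ref{class}) and the three term recurrence,
\[
\mathcal Lv_j=\Lambda_jv_j,\qquad yv_j=A_jv_{j-1}+B_jv_j+E_jv_{j+1}.
\]
Moreover $\Lambda_j-\Lambda_0=-j\delta_{j+1}$. Applying the commutator
$[\mathcal L,y]=2f\partial_y+\tau$ to $v_j$ gives
\begin{equation}\label{struct}
fv_j'=f_2s_jA_jv_{j-1}-\tfrac12\tau(B_j)v_j-\big(\tau_1+(s_j-1)f_2\big)E_jv_{j+1}.
\end{equation}

By (\ref{F2}), $\Phi^{(2)}$ is a function of $x$ times $v_{-1}(y)$, minus
$E_{-1}\chi_{-1}(x)v_0(y)$. The operator $\mathcal L-\Lambda_{-1}$ annihilates $v_{-1}$
and multiplies $v_0$ by $-\delta_0$. Since
$\mathcal E\Phi^{(2)}=(\mathcal L-\Lambda_{-1})\Phi^{(2)}$, it follows that
\begin{equation}\label{source}
\mathcal H_r\Phi^{(2)}=-(r-1)\delta_0E_{-1}\,\chi_{-1}(x)v_0(y).
\end{equation}
Thus the $\beta=2$ average solves the equation for $\Phi$ up to an error of rank one.

Both $\Phi$ and $\Phi^{(2)}$ equal $1$ at $x=y$, so we write
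$\Phi=\Phi^{(2)}+(x-y)\Psi$. The product rule gives
$\mathcal H_r((y-x)\Psi)=(\mathcal M_x-rf(x)\partial_x)\Psi$, where
\[
\mathcal M_x=(y-x)(\mathcal L-\Lambda_0+\eta_0)-(r-2)f(y)\partial_y+\tau(x)-rf'(x).
\]
From the recurrence and (\ref{struct}),
\begin{equation}\label{M}
\mathcal M_xv_j=-j\delta_{j+r-1}A_jv_{j-1}+\alpha_j(x)v_j+(r-2-j)\delta_{j+1}E_jv_{j+1}.
\end{equation}

Now expand $\Psi=\sum_{j\ge0}\chi_j(x)v_j(y)$, in the sense specified for each family
below. By (\ref{source}) and (\ref{M}), the coefficients satisfy (\ref{sys}) for
\emph{all} $j\ge0$. The factor $r-1-j$ in (\ref{sys}) vanishes at $j=r-1$. Hence the
tail $(\chi_j)_{j\ge r-1}$ satisfies a closed homogeneous system, and it remains to
show that the tail is zero. For this we note that
\begin{equation}\label{slope}
\alpha_j'=(j+1)\delta_j-r(\nu+1)f_2 .
\end{equation}

\subsection*{$\beta=2r$}

Here $\Phi-\Phi^{(2)}$ is a polynomial in $x$ of degree at most $n$. Its coefficients
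lie in $\mathcal C$ and are $O(y^{-n})$. So $\Psi$ has degree at most $n-1$ in $x$, with
coefficients $O(y^{-n-1})$. The expansion in the $v_j=C_{n+j}$ is an asymptotic one as
$y\to\infty$, and each $\chi_j$ is a polynomial of degree at most $n-1$.

We have $\delta_j=G_1-(2n-2+j)f_2>0$. If $\chi_j$ is monic of degree $d$, then by
(\ref{slope}) the coefficient of $x^{d+1}$ in $\alpha_j\chi_j-rf\chi_j'$ is
\[
e_j(d)=(j+1)\delta_j+r(n-1-d)f_2 .
\]
This is positive when $j\ge r-1$ and $d\ge0$. Suppose the tail is non-zero, and choose
a member $\chi_j$ of it with the largest degree $d$. The coefficient of $x^{d+1}$ in
(\ref{sys}) gives $e_j(d)=0$, a contradiction. So (\ref{FA}) holds as an asymptotic
identity. The difference of its two sides lies in $\mathcal C$, and by Lemma \ref{van}
it is exact.

Next we find the degrees. Since $n\ge r$, we have $e_j(d)>0$ whenever $d\ge n-2-j$. If
$\max_j(\deg\chi_j+j)$ exceeded $n-2$, the least $j$ attaining the maximum would again
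give $e_j(\deg\chi_j)=0$. Hence $\deg\chi_j\le n-2-j$. The coefficients $c_j$ of
$x^{n-2-j}$ then obey $e_j(n-2-j)c_j=-(r-1-j)\delta_jc_{j-1}$ with $c_{-1}\ne0$, so none
of them vanishes.

For uniqueness, suppose that the system with $\chi_{-1}=0$ has a non-zero polynomial
solution. If $f_2=0$, then every $e_j(d)$ is positive and the largest degree argument
gives a contradiction.

In the Jacobi case write the solution as $(x-1)^k(\mathbf c+O(x-1))$, with
$\mathbf c=(c_j)\neq0$ and $k\ge0$. By (\ref{M}), $\sum_jc_jC_{n+j}$ is an
eigenfunction of $\mathcal M_1$ with eigenvalue $rkf'(1)$. So is its discontinuity
$w_2\sum_jc_jP_{n+j}$. The polynomial $\sum_jc_jP_{n+j}$ has at least $n$ zeros inside
$I$, so it vanishes at $1$ to some order $i\le r-2$. Let $a_2>-1$ be the exponent of
$w_2$ at $1$, so that $\tau(1)=(1-a_2)f'(1)$. Applying $\mathcal M_1$ to the leading
term $(1-y)^{a_2+i}$ gives
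\[
rk=(a_2+i+1)(i+1-r)<0,
\]
a contradiction. This proves (a).

\subsection*{$\beta=2/r$}

Here $\Psi$ is a polynomial in $y$ of degree at most $n-1$, so the expansion is a finite
sum over $0\le j\le n-1$. The coefficients of $\Phi-\Phi^{(2)}$ are $O(x^{-n})$ along
$\mathcal R$, and therefore $\chi_j=O(x^{-n-1})$. In this range of $j$ we have
$\delta_j=-G_1+(2n-2-j)f_2<0$.

Take any non-zero solution of the homogeneous system, either for the indices
$j\le r-2$ or for the tail, and multiply it by $x^{n+1}$. By (\ref{slope}) the
resulting vector $\hat\chi$ satisfies
\[
rf\hat\chi'=\big(x\,\mathrm{diag}((j+1)\delta_j)+O(1)\big)\hat\chi .
\]
Let $s$ be arc length on $\mathcal R$, increasing outwards. For all three weights,
$(x/f)\,dx/ds=-|x/f|$. Hence for large $s$
\begin{equation}\label{grow}
\frac{d}{ds}\log\|\hat\chi\|\ge\epsilon\,|x/f(x)|,
\end{equation}
with $\epsilon>0$ independent of the solution. The right hand side is not integrable,
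so $\hat\chi$ is unbounded. This shows both that the tail vanishes and that the
solution in (b) is unique. \qed

\section{Closed forms}

\subsection*{$\beta=4$ and $\beta=1$}

For $r=2$ the system is a single equation. At $\beta=4$ it reads
$2f\chi_0'=G\chi_0+\delta_0P_{2N-1}/h_{2N-1}$. Since $w=fw_2$,
\[
\chi_0(x)=-\frac{\delta_0}{2h_{2N-1}}\,w(x)^{-1/2}\int_x^{\sup I}
\Big(\frac{w_2(t)}{f(t)}\Big)^{1/2}P_{2N-1}(t)\,dt .
\]
After multiplication by $(w(x)/w(y))^{1/2}$, formula (\ref{mainA}) becomes the
$\beta=4$ summation of \cite{AFNV}.

At $\beta=1$ the discontinuity of (\ref{sys}) is
$(w^{-1}\Disc\chi_0)'=\delta_0wP_N/2h_{N-1}$. So (\ref{mainB}) adds to $w_2K_N$ a
multiple of $P_{N-1}(x)w(y)\int^ywP_N$. This is the form of the $\beta=1$ summation in
\cite{AFNV} when that is written with $K_N$, up to transposition and conjugation by
$w$. The parity of $N$ enters only through the constant of integration.

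\subsection*{$\beta=6$ and $\beta=2/3$}

For $r=3$ let $H$ solve $3fH'=(\tau-3f')H$. Explicitly, we take $H=w^{-1/3}$ at
$\beta=6$ and $H=w$ at $\beta=2/3$. Consider the equation
\begin{equation}\label{hyp}
9fz''+3(4f'-\tau)z'-(\nu+2)\big(\tau_1+(\nu-3)f_2\big)z=0 .
\end{equation}
It is the classical equation (\ref{class}) with shifted parameters and, in general, a
fractional index. Its solutions are therefore parabolic cylinder, confluent
hypergeometric or Gauss hypergeometric functions. At $\beta=6$ the index is $N-2/3$.
Let $z_1,z_2$ be solutions with Wronskian $z_1z_2'-z_1'z_2=Hf^{-1/3}$.

\begin{prop}\label{six}
Let $\beta=6$, or let $\beta=2/3$ and $N\ge3$. Then
$\chi_0=(3f\chi_1'-\alpha_1\chi_1)/(\delta_1E_0)$ and
\begin{equation}\label{chi1}
\chi_1(x)=\frac29\,\delta_0\delta_1E_0E_{-1}\,H(x)\int_x^{*}
\big(z_1(x)z_2(t)-z_2(x)z_1(t)\big)\frac{\chi_{-1}(t)}{f(t)^{5/3}H(t)^2}\,dt .
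\end{equation}
The upper limit $*$ is $\sup I$ for $\beta=6$, and infinity along $\mathcal R$ for
$\beta=2/3$.
\end{prop}

\proof The formula for $\chi_0$ is (\ref{sys}) with $j=1$. Put
$\hat\alpha_j=\alpha_j-\tau+3f'$. Setting $x=y$ in (\ref{M}) gives
\[
-fv_0'=\hat\alpha_0v_0+\delta_1E_0v_1,\qquad -fv_1'=-\delta_3A_1v_0+\hat\alpha_1v_1 .
\]
The same relations hold for the second solutions, which are $w_2P_{n+j}$ and
$C_{n-1-j}/w_2$ respectively. Eliminating $v_1$ must therefore reproduce
$\mathcal Lv_0=\Lambda_0v_0$. Comparing coefficients,
\[
\hat\alpha_0+\hat\alpha_1=\tau-f',\qquad
\hat\alpha_0\hat\alpha_1+\delta_1\delta_3E_0A_1=(\nu-1)\eta_1f ,
\]
where $\eta_1=-\tau_1-(\nu-3)f_2$. Now eliminate $\chi_0$ from (\ref{sys}) and use these
two identities. We find that $z=\chi_1/H$ satisfies (\ref{hyp}) with right hand side
$2\delta_0\delta_1E_0E_{-1}\chi_{-1}/(fH)$.

Variation of constants gives (\ref{chi1}), provided that
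$(zz_i'-z'z_i)f^{1/3}/H\to0$ at the upper limit. At $\beta=2/3$ these two quantities
are, up to constants, the components of $\mathsf Y^{-1}\chi$, where $\mathsf Y$ is a
fundamental matrix of the homogeneous system. They tend to zero by (\ref{grow}), since
$x^{n+1}\chi$ is bounded.

At $\beta=6$, $z$ is $w^{1/3}$ times a polynomial. For the Hermite and Laguerre weights
the $z_i$ grow at most like $w^{-1/3}$ times a power, so the limit is zero. For the
Jacobi weight the $z_i$ have exponents $0$ and $(2-a)/3$ at $x=1$. The limit is again
zero, because $a=a_2+2>1$. \qed

As an example take $\beta=6$ and $w=w_2=e^{-x^2/2}$, and write $\mathsf D_s$ for the
parabolic cylinder function. Then
\[
\rho(x)=\tfrac13e^{-x^2/2}\Big(K_{3N}(x,x)+(3\chi_1'-2x\chi_1)P_{3N}(x)+\chi_1P_{3N+1}(x)\Big),
\]
where, with $s=N-2/3$,
\[
\chi_1(x)=\frac{\Gamma(-s)\,e^{x^2/4}}{3^{3/2}\pi\,(3N-1)!}\int_x^\infty
\Big(\mathsf D_s\big(\tfrac{x}{\sqrt3}\big)\mathsf D_s\big(\tfrac{-t}{\sqrt3}\big)
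-\mathsf D_s\big(\tfrac{-x}{\sqrt3}\big)\mathsf D_s\big(\tfrac{t}{\sqrt3}\big)\Big)
\mathsf D_{3N-1}(t)\,dt .
\]
For $N=1$ the system gives $\chi_1=1/2h_0$, and the formula returns $\rho=w/h_0$, as it
should.

\subsection*{$\beta=3$ and $\beta=4/3$}

When $p$ and $q$ both exceed $1$, Proposition \ref{bpz} does not apply to $F$ itself.
We first express $F$ through the one variable averages
\[
\phi_\pm(x)=\ml D(x)^{\pm p}\mg .
\]

These satisfy ordinary differential equations, of the kind familiar for Selberg
correlation integrals \cite{Fo,RF}. To derive them, take $\Phi$ as in Proposition
\ref{bpz} and write
\[
w(x)^{\lambda/\beta}w(y)^{\mu/\beta}\Phi=\sum_{k\ge0}\varphi_k(x)(y-x)^k .
\]
The prefactor replaces $\tau(y)$ in (\ref{H}) by $\hbar f'(y)$, and the constant term by
$-V(y)$. With $\sigma=\tau-\hbar f'$,
\begin{equation}\label{V}
fV=\tfrac14\sigma^2+\tfrac{\hbar-1}2\sigma f'
+f\Big(\tfrac{1-\ell}2\sigma_1+\nu\big(\tau_1+(\nu-1-\ell)f_2\big)\Big).
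\end{equation}
Put $m=\ell-\hbar$. Comparing powers of $y-x$ gives
\begin{multline}\label{rec}
\hbar f\varphi_k'=(k+1)(k-m)f\varphi_{k+1}+k(k-1-m)f'\varphi_k\\
+(k-1)(k-2+\hbar-m)f_2\varphi_{k-1}-\sum_{i=0}^{k-1}\frac{V^{(i)}}{i!}\varphi_{k-1-i}.
\end{multline}
If $m$ is a positive integer, the equations with $k<m$ determine
$\varphi_1,\dots,\varphi_m$ from $\varphi_0$. The equation with $k=m$ is then of order
$m+1$ in $\varphi_0$. We use the two choices
\begin{equation}\label{choices}
\begin{array}{lll}
(\lambda,\mu)=(p+\kappa,-\kappa): & (m,\hbar)=(p,p/q), & \varphi_0=w^{q/2}\phi_+,\\[2pt]
(\lambda,\mu)=(-p-1,1): & (m,\hbar)=(q,q/p), & \varphi_0=w^{-q/2}\phi_- .
\end{array}
\end{equation}

The proof of the next lemma uses the Cauchy identities in much the same way as
\cite{Mat} does for circular ensembles.

\begin{lemma}\label{bil}
Fix $w$ and $\beta=2p/q$. There are rational functions $c_{kl}(x,y,N)$, whose
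denominators are powers of $f(x)f(y)$ times polynomials in $N$, such that for all but
finitely many $N$
\begin{equation}\label{bilin}
F(x,y)=\sum_{k=0}^p\sum_{l=0}^q c_{kl}(x,y,N)\,\phi_+^{(k)}(x)\,\phi_-^{(l)}(y).
\end{equation}
\end{lemma}

\proof By (J1) and (J2), $D(x)^p$ is a combination of the $\Pi_{\mathbf k}$ with largest
part at most $p$. If $\mathbf k$ has more than $q$ parts, then $\Pi_{\mathbf k}$ is
orthogonal to every term in the large $y$ expansion of $D(y)^{-p}$. In that case
$\ml\Pi_{\mathbf k}D(y)^{-p}\mg=0$ by Lemma \ref{van}.

We may therefore replace $D(x)^p$ in $F$ by its orthogonal projection on the span of the
$\Pi_{\mathbf k}$ with $\mathbf k$ inside the rectangle $(p^q)$. This is also the span
of the corresponding $J_{\mathbf k}$. For $N\ge q$ their Gram matrix
$\mathcal G=[\ml J_{\mathbf k}J_{\mathbf l}\mg]$ is invertible, and
\begin{equation}\label{gram}
F(x,y)=\sum_{\mathbf k,\mathbf l\subset(p^q)}\ml D(x)^pJ_{\mathbf k}\mg\,
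(\mathcal G^{-1})_{\mathbf{kl}}\,\ml J_{\mathbf l}D(y)^{-p}\mg .
\end{equation}

Let $Q$ be a product of power sums $\pi_i=\sum_jt_j^i$, $i\ge1$, and let $k\ge1$.
Integrate by parts as in Proposition \ref{bpz}, now with the multiplier
$D(x)^\lambda Qf(t_j)t_j^{k-1}$. This gives
\[
f(x)x^{k-1}\frac{d}{dx}\ml D(x)^\lambda Q\mg
=\big\ml D(x)^\lambda\{(2\kappa Nf_2-g_1)\pi_kQ+f_2Q_1+Q_2\}\big\mg .
\]
Here $Q_1$ is a polynomial in the $\pi_i$ of the same degree as $\pi_kQ$, with
coefficients independent of $N$ and $x$. The polynomial $Q_2$ has lower degree, and its
coefficients are polynomial in $N$ and $x$.

Choose one factorisation $\pi_kQ$ for each product of power sums of a given degree. We
obtain a square linear system for the averages of these products against
$D(x)^\lambda$. Its matrix is $2\kappa Nf_2-g_1$ times the identity, plus $f_2$ times a
constant matrix. It is thus invertible for all but finitely many $N$.

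By induction on the degree, each $\ml D^\lambda Q\mg$ is a differential operator applied
to $\ml D^\lambda\mg$, with coefficients polynomial in $x$ and rational in $N$. Use this
in (\ref{gram}) with $\lambda=p,0,-p$. Finally, lower the orders to $p$ and $q$ by the
differential equations from (\ref{choices}). \qed

For $\beta=3$ and $4/3$, only the pairs $(m,\hbar)=(2,2/3)$ and $(3,3/2)$ occur in
(\ref{choices}). Put
\[
(n_+,n_-)=(3N+3,\,3N-3)\ \text{ for }\beta=3,\qquad
(n_+,n_-)=(2N+2,\,2N-4)\ \text{ for }\beta=4/3 .
\]
Set $\psi_+=(fw_2)^{1/2}P_{n_+}$ and $\psi_-=(f/w_2)^{1/2}C_{n_-}$. By (\ref{class}),
these satisfy $f^2\psi''=6U\psi$, where $U$ is the quadratic
\begin{equation}\label{U}
6U=\tfrac14G^2+\tfrac12Gf'-f\big((n+\tfrac12)G_1-n(n-1)f_2\big),\qquad n=n_\pm .
\end{equation}

\begin{prop}\label{three}
Let $\beta=3$ or $4/3$. For all but finitely many $N$, and for either sign, there is a
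constant multiple $\psi$ of $\psi_\pm$ with the following property.

{\rm (a)} For $\phi_-$ at $\beta=3$, and for $\phi_+$ at $\beta=4/3$,
\[
f^2w^{\pm q/2}\phi_\pm=(f'U'-fU'')\psi-fU'\psi'+6U\int^x\frac{U'\psi}{f}\,dt
\]
for a suitable choice of the indefinite integral.

{\rm (b)} For $\phi_+$ at $\beta=3$, and for $\phi_-$ at $\beta=4/3$, we have
$w^{\pm q/2}\phi_\pm=z'-9U'\psi/f$, where $z$ is a suitable solution of
\begin{equation}\label{zeq}
f^2z''+\tfrac23ff'z'-\tfrac23Uz=8fU'\psi'+(8fU''-2f'U')\psi .
\end{equation}
\end{prop}

The homogeneous form of (\ref{zeq}) is a Weber, Whittaker or Riemann equation, after at
most a change of variable and a power prefactor. So in (b) too only one integration is
needed. Together with (\ref{bilin}), this expresses $F$, $S$ and $\rho$ through
classical functions and single integrals, with a number of terms independent of $N$.

\medskip
\proof In case (a) put $X=f^2\varphi_0$. In case (b) let $\omega$ be a primitive of
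$\varphi_0$, and put
\begin{equation}\label{Xb}
X=f^2\omega''+\tfrac23ff'\omega'-\tfrac23U\omega .
\end{equation}
We show in the Appendix that in both cases the equation for $\varphi_0$ obtained from
(\ref{rec}) is
\begin{equation}\label{X}
f^2X'''=6(UX'-U'X).
\end{equation}
Case (b) is an instance of the factorisation, at central charge zero, of Watts' fifth
order equation from percolation theory \cite{Wa,FM,Ri}. That factorisation suggested
the substitution (\ref{Xb}).

Since $U$ and $f$ have degree at most two, the following are constants:
\[
\Delta=U'^2-2UU'',\qquad \Theta=Uf''-U'f'+U''f,\qquad
\Xi=6\Delta^2-\Theta(\Delta f''+2\Theta U'').
\]
By (\ref{U}), $U$ depends on $N$ only through a multiple of $f$ whose coefficient tends
to $-\infty$. As polynomials in that coefficient, $6\Delta^2$ has higher degree than
the other terms of $\Xi$. So $\Xi\ne0$ for large $N$. Define $\psi$ by
\begin{equation}\label{psi}
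\Xi\psi=\Delta(fX''-f'X'+f''X)-\Theta(U'X'-2U''X).
\end{equation}
Then $\Xi\psi'=\Delta fX'''-\Theta(U'X''-U''X')$. Using (\ref{X}) and the definitions
of the constants, we get
\[
f^2\psi''=6U\psi,\qquad \Delta f\psi'+\Theta U'\psi=UX'-U'X .
\]
Put $Z=(f'U'-fU'')\psi-fU'\psi'$. The first of these relations gives
\[
UZ'-U'Z=\Delta f\psi'+\Theta U'\psi-6U^2U'\psi/f .
\]
The second then shows that $((X-Z)/U)'=6U'\psi/f$. Thus
\[
X=Z+6UJ,\qquad J'=U'\psi/f .
\]
This is the formula in (a). In case (b), insert it in (\ref{Xb}) and put $z=\omega+9J$.
The terms containing $J$ itself cancel, and (\ref{zeq}) remains.

It remains to identify $\psi$. The right hand side of (\ref{psi}) vanishes for $X=U$.
So in both cases $\psi$ is a combination of $\varphi_0$ and its derivatives, with
rational coefficients of bounded degree. Also $(fw_2)^{1/2}$ equals $w^{q/2}$ at
$\beta=3$ and $fw^{q/2}$ at $\beta=4/3$.

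For the upper sign, $\psi/(fw_2)^{1/2}$ is therefore a rational solution of
(\ref{class}) with $k=n_+$. A rational solution independent of $P_{n_+}$ would make the
Wronskian $1/(fw_2)$ rational. Then $C_{n_+}$ would be rational, contrary to its having
a discontinuity. So $\psi$ is a multiple of $\psi_+$.

For the lower sign, $(w_2/f)^{1/2}\psi$ is a combination of $C_{n_-}$ and $w_2P_{n_-}$.
For large $N$ it tends to zero along $\mathcal R$, because $\phi_-\sim x^{-pN}$. Since
$w_2P_{n_-}$ is unbounded on $\mathcal R$, $\psi$ is a multiple of $\psi_-$. \qed

\section{Summary}

The rank one summations known at $\beta=1$ and $4$ are the first members of two
infinite families. For $\beta=2r$ and $\beta=2/r$, the kernel (\ref{FS}) is given by
(\ref{mainA}) and (\ref{mainB}), with the correction uniquely specified by (\ref{sys}).
These formulas hold for every $N$ and for all three classical weights. At $\beta=6$ and
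$2/3$ the correction is the explicit integral (\ref{chi1}). At $\beta=3$ and $4/3$,
Lemma \ref{bil} and Proposition \ref{three} again reduce the kernel to classical
functions and single integrals. The finite $N$ density therefore has such a form at the
seven values
\[
\beta=\tfrac23,\ 1,\ \tfrac43,\ 2,\ 3,\ 4,\ 6 .
\]

The results have three limitations. Outside $\beta=1,2,4$ the kernel gives the density
and the ratio average $F$, and we make no claim about higher correlations. At $\beta=3$
and $4/3$ the coefficients $c_{kl}$ result from linear algebra of a size independent of
$N$, but we have not tabulated them, nor the constants in Proposition \ref{three}.
Finally, we have not proved that the list of seven values is complete.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive (\ref{X}) from (\ref{rec}). Write $\varphi=\varphi_0$, $L=f'/f$,
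$\varepsilon=f_2/f$, $Y=V/f$ and $T=U/f^2$. Then $L'=2\varepsilon-L^2$ and
$\varepsilon'=-L\varepsilon$.

Let $(m,\hbar)=(2,2/3)$. The equations with $k=0,1$ give
\[
\varphi_1=-\tfrac13\varphi',\qquad
\varphi_2=\tfrac19\varphi''+\tfrac13L\varphi'-\tfrac12Y\varphi .
\]
The equation with $k=2$ becomes
\[
\varphi'''+6L\varphi''+(6L^2-9Y)\varphi'+9Y'\varphi=0 .
\]
On the other hand, (\ref{X}) with $X=f^2\varphi$, divided by $f^4$, reads
\[
\varphi'''+6L\varphi''+(6L^2+12\varepsilon-6T)\varphi'+(6T'+12L\varepsilon)\varphi=0 .
\]
The two agree if $9Y=6T-12\varepsilon$, that is, if
\begin{equation}\label{A1}
6U=9fV+12f_2f .
\end{equation}

Let $(m,\hbar)=(3,3/2)$. The equations with $k=0,1,2$ give
\begin{gather*}
\varphi_1=-\tfrac12\varphi',\qquad
\varphi_2=\tfrac3{16}\varphi''+\tfrac38L\varphi'-\tfrac14Y\varphi,\\
-96\varphi_3=9\varphi'''+42L\varphi''+(30L^2+12\varepsilon-28Y)\varphi'+20Y'\varphi .
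\end{gather*}
The equation with $k=3$ becomes
\begin{multline*}
9\varphi''''+60L\varphi'''+(72L^2+84\varepsilon-40Y)\varphi''
+(108L\varepsilon+24Y'-48LY)\varphi'\\
+(16Y^2-48\varepsilon Y-24LY'-12Y'')\varphi=0 .
\end{multline*}
When (\ref{Xb}) is substituted in (\ref{X}), the undifferentiated $\omega$ drops out,
because $X=U$ solves (\ref{X}). After division by $f^4$ there remains
\begin{multline*}
\varphi''''+\tfrac{20}3L\varphi'''+(8L^2+16\varepsilon-\tfrac{20}3T)\varphi''
+(24L\varepsilon+4T'-8LT)\varphi'\\
+(4T^2-16\varepsilon T+8\varepsilon^2-4LT'-2T'')\varphi=0 .
\end{multline*}
The former equation is nine times the latter if $Y=\frac32(T-\varepsilon)$, that is, if
\begin{equation}\label{A2}
6U=4fV+6f_2f .
\end{equation}

Lastly we check that (\ref{A1}) and (\ref{A2}) agree with (\ref{U}). Put
$\varsigma=g+f'=-fw'/w$. The parameters in (\ref{V}) are as follows.
\[
\begin{array}{cc|ccccc}
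\beta & & \hbar & \ell & \sigma & \nu & n\\ \hline
3 & \phi_+ & 3/2 & 9/2 & \varsigma & -3N/2 & 3N+3\\
3 & \phi_- & 2/3 & 8/3 & -2\varsigma/3 & N & 3N-3\\
4/3 & \phi_+ & 2/3 & 8/3 & \varsigma & -2N/3 & 2N+2\\
4/3 & \phi_- & 3/2 & 9/2 & -3\varsigma/2 & N & 2N-4
\end{array}
\]
At $\beta=3$ we have $G=2\varsigma$. In each of the first two rows, both expressions for
$6U$ equal
\[
\varsigma^2+\varsigma f'-f\big((2n+1)\varsigma_1-n(n-1)f_2\big).
\]
At $\beta=4/3$ we have $G=3\varsigma-2f'$. In each of the last two rows, both equal
\[
\tfrac94\varsigma^2-\tfrac32\varsigma f'
-f\big((3n+\tfrac32)\varsigma_1-(n+1)(n+2)f_2\big).
\]

\end{document}
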